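\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
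\end{center}

\noindent{\Large\bf Weighted KLR algebras as Ext-algebras, by counting}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We give a short proof of Webster's theorem that the weighted
Khovanov--Lauda--Rouquier algebra of a quiver is the Ext-algebra of a
complex of sheaves on the stack of representations. A single dimension
count shows both that the Ext-algebra acts faithfully on polynomials and
that dots and crossings generate it. This replaces localization to torus
fixed points and the calculation of products on the Steinberg variety.

The generators visibly commute with Galois automorphisms. From this we
deduce formality in characteristic $0$ and the bialgebra map to the Hall
algebra.
\end{quote}}

\section{Introduction}

In this paper, we reprove the geometric realization of the {\bf weighted
KLR algebra} $W=W^\vartheta_\nu$ introduced by Webster \cite{W1}. This
algebra depends on a locally finite quiver $\Gamma$, a dimension vector
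$\nu$, and a real weight $\vartheta_e$ on each edge. Loops and multiple
edges are allowed, and each edge carries the polynomial $Q_e(u,v)=u-v$.
The same data give a space $E$ of representations with its base change
group $G$, a proper map $X\to E$ from a smooth variety of {\bf loaded
flags}, and the shifted pushforward $Y$ of the constant sheaf on $X$.

\begin{itheorem}[{\cite[Theorem B and \S4]{W1}}]\label{main}
Let the coefficients be a field $\K$.
\begin{enumerate}
\item There are isomorphisms of graded algebras
\[W\cong\Ext^*_G(Y,Y)\cong H^{BM,G}_*(X\times_EX),\]
under which reflection of diagrams becomes Verdier duality.
\item If $\K$ has characteristic $0$, then $Y$ is semisimple, and the
dg-algebra $\REnd_G(Y)$ is quasi-isomorphic to $W$ with zero differential.
\item If $\K=\Qlb$ and $q$ is a prime power prime to $\ell$, then the
Frobenius trace of $Y\otimes_WM$, normalized as in Section \ref{sec:hall},
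defines a bialgebra map from the Grothendieck group of graded projective
modules $M$ to the Hall algebra of $\Gamma$ over $\Fq$.
\end{enumerate}
\end{itheorem}

For ordinary KLR algebras, (1) is due to Varagnolo and Vasserot \cite{VV}
and Rouquier \cite{R}. It was extended to quivers with loops by Kang,
Kashiwara and Park \cite{KKP}, to other coefficients by Maksimau \cite{M},
and to other groups by Sauter \cite{Sa} and Webster \cite{W2}; see also
\cite{Cr}. The standard method, that of \cite{VV,KKP,W1}, has three
geometric steps besides finding how the generators act on polynomials.
One proves by localization that this action of the convolution algebra
is faithful. One shows that the closures of the Bruhat strata give a
basis. Finally, one computes products of these classes modulo smaller
strata, to see that the generators generate.

We replace all three steps by an upper bound on dimension. Let $n_k$ be
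the number of straight diagrams of degree $k$ with a monomial in the dots
on top. These act on polynomials by linearly independent operators, so
\[
n_k\ \le\ \dim\big(\text{operators induced by }\Ext^k_G(Y,Y)\big)
\ \le\ \dim\Ext^k_G(Y,Y)\ \le\ n_k.
\]
The last inequality needs only the dimensions of the Bruhat strata.
Equality throughout is faithfulness and generation together, in any
characteristic. We also define all crossings by one formula: push forward
to the degenerate loading at which the crossing occurs, and pull back on
the other side. Compatibility with duality, induction and Galois
automorphisms can be read off from this formula. In particular, formality
needs no Hodge structure on $A_\infty$-operations, as is used in \cite{W1}.

The contribution is this shortcut; the ingredients are older. We take the
view of diagrams as paths in a hyperplane arrangement from \cite{W2}, and
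the polynomial operators and their independence from \cite{KL,W1}.
Counting Ext groups by strata goes back to Lusztig's geometric form
\cite{GL}, and playing such a count against an independent set is familiar
from Libedinsky's light leaves \cite{Li}. The formality criterion is
Sullivan's \cite{Su}; Frobenius is used in the same way in \cite{PV,An}.
Restriction is treated by adjunction, as in \cite{W1}, with a
stratification of Lusztig's \cite{Lu} and a parity argument as in
\cite{JMW}.

No result on KLR algebras, weighted or not, is assumed. We use the six
operations on quotient stacks \cite{BL,LO}, the comparison of \'etale and
classical sheaves \cite[\S6.1]{BBD}, the Grothendieck trace formula, and
minimal $A_\infty$-models. Semisimplicity comes from the decomposition
theorem, just as in \cite{W1}.

\section{Basic properties}

\subsection{Diagrams as paths}

Write $t(e)$ and $h(e)$ for the tail and head of an edge. Let
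$N=\{(i,k)\mid 1\le k\le\nu_i\}$. We say $a=(i,k)$ has {\bf label} $i$, and
write $a+1=(i,k+1)$. The group $\fS=\prod_iS_{\nu_i}$ acts on $\R^N$ and
on $S=\K[y_a\mid a\in N]$; its simple reflection $s_a$ swaps $a$ and $a+1$.

Picture $z\in\R^N$ as a configuration of labelled points $z_a$ on a line,
where a point labelled $h(e)$ has a {\bf ghost} at $z_a+\vartheta_e$. A
{\bf wall} is a hyperplane $z_a-z_b=c$, with $a\ne b$, on which $a$ or one
of its ghosts meets $b$ or one of its ghosts. It is a {\bf mirror} if $c=0$
and $a,b$ have the same label. The walls form a finite $\fS$-stable
arrangement. A {\bf loading} is a point $x$ on no wall with $x_a<x_{a+1}$
for all $a$. We identify loadings in the same chamber.

An {\bf entry} is a triple $\lambda=(e,a,b)$ with $a$ labelled $t(e)$ and
$b$ labelled $h(e)$. Put $y_\lambda=y_b-y_a$, and if $a\ne b$, let
$H_\lambda$ be the wall $z_a=z_b+\vartheta_e$. Define
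\[
\Lambda_z=\{(e,a,b)\mid z_a\ge z_b+\vartheta_e\},\qquad
\eu(x',x)=\prod_{\lambda\in\Lambda_{x'}\setminus\Lambda_x}y_\lambda,\qquad
Q_H=\prod_{H_\lambda=H}y_\lambda .
\]
For $a\ne b$ with the same label, put $P_{ab}=(y_a-y_b)^{m-1}$. Here and
below, $m$ is the number of loops of weight $0$ at the label in question.

A {\bf diagram} is a path in $\R^N$ that crosses walls transversally and
one at a time, with dots $y_a$ inserted between crossings. At each moment
we renumber the points of each label from left to right, so a path from
$x$ to $wx'$, with $w\in\fS$, is a diagram from the loading $x$ to the
loading $x'$. We remember only the resulting word. Its letters are dots,
crossings of non-mirror walls between adjacent loadings, and crossings
$\psi_a$ of a mirror $z_a=z_{a+1}$, which go from an adjacent loading to
itself. Let $\tilde W$ be the algebra spanned by these words, composed
from right to left, with idempotents $e_x$. A dot has degree $2$. A crossing
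of $H$ has degree $\#\{\lambda\mid H_\lambda=H\}$, minus $2$ if $H$ is a
mirror. Reversal of diagrams is denoted by $*$.

\begin{definition}\label{def}
The algebra $W$ is the quotient of $\tilde W$ by the following relations.
\begin{enumerate}
\item Dots commute with each other and with non-mirror crossings, and
$\psi_af-(s_af)\psi_a=P_{a,a+1}(f-s_af)$ for $f\in S$.
\item Crossing a non-mirror wall $H$ and returning gives $Q_H$, and
$\psi_a^2=(P_{a,a+1}+P_{a+1,a})\psi_a$.
\item The two ways of going half way round a codimension $2$ intersection
of walls, near a generic point of it, are equal, with two exceptions.
\begin{enumerate}
\item The walls through the intersection are a mirror $z_a=z_{a+1}$ and
two non-mirrors $H,s_aH$, and the mirror is crossed second. Then the way
that crosses $H$ twice (after renumbering), minus the other way, is
$P_{a,a+1}(Q_H-s_aQ_H)$.
\item The walls are three mirrors. Writing $1,2,3$ for $a,a+1,a+2$, we
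have $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2=C_1\psi_1-C_2\psi_2$, where
\begin{align*}
C_1&=P_{12}P_{23}+P_{13}P_{21}-P_{13}P_{23},\\
C_2&=P_{12}P_{23}+P_{13}P_{32}-P_{13}P_{12}.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{definition}

All coefficients here are polynomials: when $m=0$, they are divided
differences in (1) and (3a), and $P_{12}+P_{21}=C_1=C_2=0$.

\subsection{Straight diagrams}

Put $\tilde s_a=(-1)^ms_a$. Define an action $\rho$ of $\tilde W$ on
$\bigoplus_xS$, the sum over loadings, as follows. Dots act by
multiplication, a non-mirror crossing from $x$ to $x'$ multiplies by
$\eu(x',x)$, and
\[\rho(\psi_a)=P_{a,a+1}(1-\tilde s_a).\]

\begin{lemma}\label{lem:rel}
The action $\rho$ satisfies the relations of Definition \ref{def}.
\end{lemma}

\begin{proof}
The $\tilde s_a$ satisfy the Coxeter relations, and
\begin{equation}\label{eq:s}
\tilde s_af=(s_af)\tilde s_a,\qquad
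\tilde s_a(1-\tilde s_a)=-(1-\tilde s_a).
\end{equation}
This gives (1) and the formula for $\psi_a^2$. An entry with
$H_\lambda=H$ belongs to $\Lambda_x$ on exactly one side of $H$, which
gives the rest of (2).

Now consider (3). Since walls have the form $z_a-z_b=c$, a codimension $2$
intersection either lies on two walls with disjoint pairs of indices, or
involves three indices, with at most one wall for each pair. If there is
no mirror, both ways multiply by $\eu(x',x)$. Crossings on disjoint pairs
commute. With three indices and exactly one mirror, the other walls are
$H$ and $s_aH$. If the mirror is crossed first or last, then $\eu(x',x)$
is $s_a$-invariant and so commutes with $\rho(\psi_a)$.

This leaves the two exceptions. In (3a), the two ways act by
$r'\rho(\psi_a)r$ and $(s_ar)\rho(\psi_a)(s_ar')$, where $r,r'$ are the
factors for crossing $H$ in the two directions. The terms in $\tilde s_a$
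cancel in the difference, and $rr'=Q_H$. In (3b), expanding by
\eqref{eq:s} shows that $\psi_1\psi_2\psi_1-C_1\psi_1$ and
$\psi_2\psi_1\psi_2-C_2\psi_2$ both act by
\[P_{12}P_{13}P_{23}
(1-\tilde s_1-\tilde s_2+\tilde s_1\tilde s_2+\tilde s_2\tilde s_1
-\tilde s_1\tilde s_2\tilde s_1).\qedhere\]
\end{proof}

Fix loadings $x,x'$, in general position in their chambers. For $w\in\fS$,
the {\bf straight diagram} $b_w$ is the segment $[x,wx']$. It crosses
once each wall separating its ends, and $\ell(w)$ of these are mirrors.
Thus
\begin{equation}\label{eq:deg}
\deg b_w=|\Lambda_x|+|\Lambda_{x'}|-2|\Lambda_x\cap\Lambda_{wx'}|-2\ell(w).
\end{equation}
Let $\mathcal B\subset e_{x'}\tilde We_x$ be the set of products of a
monomial in the $y_a$ with some $b_w$.

\begin{lemma}\label{lem:straight}
The set $\mathcal B$ acts under $\rho$ by linearly independent operators,
and it spans $e_{x'}We_x$.
\end{lemma}

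\begin{proof}
The mirror crossings in $b_w$ spell a reduced word for $w^{-1}$, and the
other crossings act by non-zero polynomials. Hence $\rho(b_w)$ is a
non-zero rational function times $w^{-1}$, plus rational functions times
shorter permutations. Distinct automorphisms of a field are linearly
independent over it, which proves the first claim.

For the second, write $\equiv$ for equality in $W$ modulo diagrams with
fewer crossings. Up to $\equiv$, relation (1) moves dots to the end of a
path, (2) kills a path that crosses the same wall twice in succession, and
(3) slides a path across a codimension $2$ intersection. By induction on
the number of crossings, it suffices to show that a dotless path from $x$
to a point $z'$ is $\equiv0$ or $\equiv[x,z']$. We may take the path to be
polygonal, with vertices in general position and with each edge meeting at
most one wall. By induction on the number of edges, we may assume it is
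$[x,z]\cup[z,z']$, where $[z,z']$ meets at most one wall.

If this path meets no wall twice, move the corner from $z$ to $z'$ along
$[z,z']$. The path changes only by slides, so it is $\equiv[x,z']$.
Otherwise, $[z,z']$ meets a wall having $x$ on the same side as $z'$. The
previous case, with $z$ and $z'$ exchanged, gives
$[x,z]\equiv[x,z']\cup[z',z]$. Our path now ends by crossing that wall
twice, so it is $\equiv0$.
\end{proof}

\section{Relation to the original presentation}

Drawing the coordinates of a path against time gives the strand diagrams
of \cite[\S2.1]{W1}. The relations of Definition \ref{def} are then the
dot, bigon and triple point relations given there, together with isotopy.
The product $Q_H$ builds in the rule of \cite{W1} for merging parallel
edges of equal weight.

Loops call for a little care. For loops of weight $0$, the dot and ghost
triple point relations need the factor $(y_a-y_{a+1})^m$, as in
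\cite{KKP}. It is not displayed in \cite{W1}, but is forced by the
polynomial representation given there. Likewise, our degrees count loops
along with the other edges, as homogeneity requires. The coefficient of
$\psi_a$ in $\psi_a^2$ is the $2P$ of \cite{W1} whenever $P$ is symmetric.

Finally, \cite{W1} takes one loading from each chamber of the coarser
arrangement of mirrors and walls $H_\lambda$. Crossing any other wall does
not change $\Lambda_x$ and is invertible by relation (2), so the module
category is the same. The isomorphism below is proved for each pair
$x,x'$, so it applies to any set of loadings.

\section{The geometry of quivers}

\subsection{Loaded flags, generic or not}

Let $V=\bigoplus_iV_i$ be the complex vector space with basis
$(v_a)_{a\in N}$, graded by label. Put $G=\prod_iGL(V_i)$ and
$E=\bigoplus_e\operatorname{Hom}(V_{t(e)},V_{h(e)})$. Entries index a basis
of $E$: the vector for $\lambda=(e,a,b)$ sends $v_a$ to $v_b$ along $e$,
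and has torus weight $y_\lambda$.

Any $z\in\R^N$, even one on a wall, defines a filtration
$F_r=\operatorname{span}(v_a\mid z_a\le r)$. Its stabilizer $G_z$ is
parabolic and preserves
\[E_z=\{f\in E\mid f_e(F_r)\subset F_{r-\vartheta_e}\text{ for all }e,r\},\]
which is the span of $\Lambda_z$. The variety $X_z=G\times_{G_z}E_z$ is
smooth, and the action map $p\colon X_z\to E$ is proper. Put
\[Y_z=p_*\K_{X_z}[\dim X_z-\dim G],\qquad X=\bigsqcup_xX_x,\qquad
Y=\bigoplus_xY_x,\]
where $x$ runs over loadings. These are the spaces and sheaves of
\cite[\S4.1]{W1}. For a loading, $G_x$ is the upper triangular Borel $B$.
So, up to shift, $H^*_G(E,Y_x)=H^*_G(X_x)=S$, where $y_a$ is the Chern
class of the tautological line bundle $F_{x_a}/F_{<x_a}$. In this way
$\Ext^*_G(Y,Y)$ acts on $\bigoplus_xS$.

Consider a crossing from $x$ to $x'$ through a generic point $z$ of a
wall. Then $E_x\subset E_z$ and $B\subset G_z$, and likewise for $x'$. So we
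have proper maps of smooth varieties over $E$,
\[X_x\xrightarrow{\ g\ }X_z\xleftarrow{\ g'\ }X_{x'}.\]
Pullback along $g$ is a morphism $g^*$ from $Y_z$ to $Y_x$ of degree
$\dim X_z-\dim X_x$. Its Verdier dual is the Gysin morphism $g_*$ from
$Y_x$ to $Y_z$, of the same degree. Define a graded homomorphism
$\Phi\colon\tilde W\to\Ext^*_G(Y,Y)$ by sending dots to Chern classes and
\[\text{the crossing at }z\ \longmapsto\ \pm\,g'^*g_*,\]
where the sign is $(-1)^{m-1}$ for a mirror and $+$ otherwise.

These generators have even degree as maps between the unshifted complexes
$p_*\K$. We always compose, dualize and tensor morphisms there, using the
shifts only to fix the grading, so no Koszul signs occur.

\subsection{Counting the Ext-algebra}

We use one general fact \cite[\S8.6]{CG}, in its equivariant form. For
smooth connected $G$-varieties $X_1,X_2$ proper over $E$, one has
\begin{equation}\label{eq:CG}
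\Ext^k_G\big(p_*\K_{X_1}[\dim X_1],\,p_*\K_{X_2}[\dim X_2]\big)
\cong H^{BM,G}_{\dim X_1+\dim X_2-k}(X_1\times_EX_2),
\end{equation}
and composition and the action on cohomology correspond to convolution.
Thus Theorem \ref{main}(1) is the following statement.

\begin{theorem}\label{thm:ext}
The map $\Phi$ induces an isomorphism $W\cong\Ext^*_G(Y,Y)$ taking $*$ to
Verdier duality. This algebra acts faithfully on $\bigoplus_xS$.
\end{theorem}

The proof takes two lemmata.

\begin{lemma}\label{lem:act}
For $u\in\tilde W$, the class $\Phi(u)$ acts on $\bigoplus_xS$ by $\rho(u)$.
\end{lemma}

\begin{proof}
Only crossings need checking. Factor $g$ as
\[G\times_BE_x\hookrightarrow G\times_BE_z\longrightarrow G\times_{G_z}E_z.\]
Pushforward along the inclusion multiplies by the Euler class $\eu(z,x)$.
For a non-mirror wall, $G_z=B$ and $\Lambda_z=\Lambda_x\cup\Lambda_{x'}$,
so $g'^*g_*$ multiplies by $\eu(x',x)$.

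For the mirror $z_a=z_{a+1}$, put $\alpha=y_{a+1}-y_a$. The set
$\Lambda_z\setminus\Lambda_x$ consists of the entries $(e,a,a+1)$ for the
loops of weight $0$, so $\eu(z,x)=\alpha^m$. The second map is a
$\mathbb P^1$-bundle with relative tangent class $\alpha$, and pushing and
pulling along it is $f\mapsto(f-s_af)/\alpha$. Hence
\[g'^*g_*f=\frac{\alpha^mf-(-\alpha)^ms_af}{\alpha}
=(-1)^{m-1}P_{a,a+1}(1-\tilde s_a)f.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:bound}
The dimension of $\Ext^k_G(Y_x,Y_{x'})$ is at most the number of elements
of $\mathcal B$ of degree $k$.
\end{lemma}

\begin{proof}
The Bruhat decomposition of $G/B\times G/B$ stratifies
$X_x\times_EX_{x'}$ by the smooth varieties
\[Z_w=G\times_{B\cap wBw^{-1}}(E_x\cap E_{wx'}),\qquad w\in\fS.\]
We have $H^*_G(Z_w)=S$, and
\[\dim X_x=\dim G/B+|\Lambda_x|,\qquad
\dim Z_w=\dim G/B+\ell(w)+|\Lambda_x\cap\Lambda_{wx'}|.\]
Put $D=\dim X_x+\dim X_{x'}$. Then $D-2\dim Z_w=\deg b_w$ by
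\eqref{eq:deg}. By Poincar\'e duality, $H^{BM,G}_{D-k}(Z_w)$ is therefore
the part of $S$ of degree $k-\deg b_w$. Dimension is subadditive in the
long exact sequences of the stratification, so \eqref{eq:CG} gives the
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Lemmata \ref{lem:straight} and \ref{lem:act}, the classes
$\Phi(\mathcal B)$ act by linearly independent operators. By Lemma
\ref{lem:bound}, they are therefore a basis of $\Ext^*_G(Y_x,Y_{x'})$, and
the action is faithful. The relations of $W$ hold for the operators by
Lemma \ref{lem:rel}, so $\Phi$ factors through $W$. It takes a spanning
set to a basis, so it is an isomorphism. Verdier duality fixes the action
of Chern classes and turns $g'^*g_*$ into $g^*g'_*$, so it reverses
diagrams.
\end{proof}

\begin{remark}
Faithfulness identifies the generators with the cycles named in \cite{W1}.
The class of $G\times_B(E_x\cap E_{x'})$ acts by $\eu(x',x)$, so it equals
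$\Phi(b_1)$; this covers all non-mirror crossings. For a mirror with $m=0$,
base change shows that $[X_x\times_{X_z}X_x]=[\overline{Z}_{s_a}]$ acts as
$g^*g_*$, so it equals $-\Phi(\psi_a)$. With loops of weight $0$, one must
use $g^*g_*$ in place of this cycle. For example, if $m=1$, then
$[\overline Z_{s_a}]$ is an involution, as in Springer theory, whereas
$\psi_a^2=2\psi_a$.
\end{remark}

\begin{remark}
The theorem also holds over $\Z$. The strata have free homology in even
degrees, so the integral Ext groups are free and commute with change of
coefficients. The set $\Phi(\mathcal B)$ is a basis because it is one
modulo every prime, and the relations hold because they do over $\Q$.
\end{remark}

\subsection{Galois symmetry and formality}

Our varieties and maps are defined over $\Z$. The proof of Theorem
\ref{thm:ext} applies verbatim to \'etale sheaves with $\K=\Qlb$, over any
algebraically closed field of characteristic other than $\ell$. Let
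$\sigma$ be an automorphism of that field. Choose a square root $\tau$ of
the scalar by which $\sigma$ acts on $\Qlb(1)$, use it to define half Tate
twists, and write $\langle k\rangle=[k](k/2)$. Then
$Y_z=p_*\K\langle\dim X_z-\dim G\rangle$ comes with an isomorphism
$\sigma^*Y_z\cong Y_z$.

\begin{lemma}\label{lem:galois}
Every morphism $Y\to Y\langle k\rangle$ commutes with $\sigma$.
\end{lemma}

\begin{proof}
Chern classes, pullbacks and Gysin morphisms do, with their usual twists.
They generate by Theorem \ref{thm:ext}.
\end{proof}

The next lemma is well known \cite{Su,Lun,Em}; we include a proof.

\begin{lemma}\label{lem:formal}
Let $A$ be a dg-algebra over $\Q$, and $L$ a field containing $\Q$. Suppose
that $A\otimes L$ has an $A_\infty$-endomorphism acting on $H^k$ by $c^k$,
where $c\in L^\times$ is not a root of unity. Then $A$ is formal.
\end{lemma}

\begin{proof}
Pass to a minimal model $(H,m_2,m_3,\dots)$, and let
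$(\phi_1,\phi_2,\dots)$ be the endomorphism of $H\otimes L$. Any $k$-linear
operation $\beta$ of degree $-j$ satisfies
$\beta\phi_1^{\otimes k}=c^j\phi_1\beta$. Suppose
$\phi_2=\dots=\phi_{k-1}=0$, where $k\ge2$. Change coordinates by the
$A_\infty$-isomorphism whose only components are the identity and
$\beta_k=(1-c^{k-1})^{-1}\phi_1^{-1}\phi_k$. This replaces $\phi_k$ by
$\phi_k+\beta_k\phi_1^{\otimes k}-\phi_1\beta_k=0$. In the limit,
$\phi=\phi_1$. Then $\phi_1m_k=m_k\phi_1^{\otimes k}=c^{k-2}\phi_1m_k$, so
$m_k=0$ for $k>2$, and $A\otimes L$ is formal.

To descend, suppose $m_3=\dots=m_{k-1}=0$ over $\Q$. Take an isomorphism
$(\mathrm{id},\beta_2,\dots)$ from $H\otimes L$ to $(H\otimes L,m_2)$. If
$\beta_2=\dots=\beta_{j-1}=0$ and $2\le j<k$, then the Hochschild
coboundary of $\beta_j$ is $\pm m_{j+1}$. For $j<k-1$, it follows that
$\beta_j$ is a cocycle, and we remove it by composing with the automorphism
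$\exp(-\beta_j)$ of the target. So $m_k$ is a coboundary over $L$. Applying
a $\Q$-linear retraction $L\to\Q$ shows that it is one over $\Q$. A change
of coordinates in arity $k-1$ removes it, and we continue with $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
With coefficients of characteristic $0$, the proper pushforward of the
constant sheaf on a smooth variety is a sum of shifted simple perverse
sheaves, also equivariantly \cite{BBD,BL}. So $Y$ is semisimple.

For formality, it suffices to treat $A=\REnd_G(Y)$ with $\K=\Q$ and extend
scalars. We may compute $A\otimes\Qlb$ in the \'etale topology: the
comparison is induced, modulo each $\ell^n$, by pullback along a morphism
of topoi, so it respects dg-algebras of derived endomorphisms. Choose
$\sigma\in\operatorname{Aut}(\C)$ raising all $\ell$-power roots of unity to
the power $1+\ell$. Transport of structure by $\sigma$, with
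$\sigma^*Y\cong Y$, gives an automorphism of $A\otimes\Qlb$ up to homotopy.
By Lemma \ref{lem:galois}, it acts on $H^k$ by $\tau^{-k}$. Since $\tau$ is
not a root of unity, Lemma \ref{lem:formal} applies.
\end{proof}

\subsection{Induction and restriction}

From now on, we work over $\bar{\mathbb F}_q$, with $\K=\Qlb$ and $\sigma$
the geometric Frobenius. We take $\tau=-q^{-1/2}$, so that
$\langle1\rangle$ multiplies Frobenius traces by $v=q^{-1/2}$.

By Theorem \ref{thm:ext}, the functor $\Ext^*_G(-,Y)$ is an
anti-equivalence from summands of finite sums of shifts of $Y$ to finitely
generated graded projective left $W$-modules. Let $\gamma$ be its inverse.
Each $\gamma(M)$ is the image of an idempotent on a sum of complexes
$Y\langle k\rangle$. By Lemma \ref{lem:galois}, it inherits a Frobenius
structure, and all morphisms between these objects commute with Frobenius.

Let $\nu=\nu'+\nu''$, and use primes for the objects attached to $\nu'$ and
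$\nu''$. Write $z'\circ z''$ for the configuration with $z''$ placed far to
the right of $z'$. Juxtaposing diagrams in this way gives a map
$W'\otimes W''\to W$, which sends $1$ to an idempotent $\epsilon$. The
{\bf induction} of two modules is
$M'\circ M''=W\epsilon\otimes_{W'\otimes W''}(M'\boxtimes M'')$, and the
{\bf restriction} of $M$ is $\epsilon M$. By the K\"unneth formula,
$W'\otimes W''$ is the Ext-algebra of $Y'\boxtimes Y''$, so it too has a
functor $\gamma$.

Write $V=V'\oplus V''$, and let $E^+\subset E$ and $G^+\subset G$ consist
of the elements preserving $V'$. In the diagram of stacks
\[E'/G'\times E''/G''\xleftarrow{\ \kappa\ }E^+/G^+
\xrightarrow{\ \pi\ }E/G,\]
the map $\pi$ is proper, and $\kappa$ is smooth of relative dimension
\[d=\sum_e\nu''_{t(e)}\nu'_{h(e)}-\sum_i\nu'_i\nu''_i.\]
Since $\kappa^!=\kappa^*\langle2d\rangle$, the functor
$\Ind=\pi_*\kappa^*\langle d\rangle$ has left adjoint
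$\Res=\kappa_!\pi^*\langle d\rangle$.

\begin{proposition}\label{prop:indres}
Restriction preserves finitely generated graded projectives, and there are
isomorphisms commuting with Frobenius
\[\Ind(\gamma M'\boxtimes\gamma M'')\cong\gamma(M'\circ M''),\qquad
\Res\gamma M\cong\gamma(\epsilon M).\]
\end{proposition}

\begin{proof}
Let $z=z'\circ z''$, where $z',z''$ may lie on walls. Then $E_z$ is the
preimage of $E'_{z'}\times E''_{z''}$ in $E^+$, and $G_z$ is the preimage of
$G'_{z'}\times G''_{z''}$ in $G^+$. So $E_z/G_z$ is the base change of
$E'_{z'}/G'_{z'}\times E''_{z''}/G''_{z''}$ along $\kappa$, and
$\Ind(Y'_{z'}\boxtimes Y''_{z''})=Y_z$. Smooth base change respects Chern
classes, pullbacks and Gysin morphisms, so $\Ind$ acts on generators by
juxtaposition. Taking images of idempotents gives the first isomorphism.

Next, we claim that $\Res Y_x$ is a sum of shifts of complexes
$Y'_{x'}\boxtimes Y''_{x''}$, ignoring Frobenius for now. Up to shift, it
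is the $!$-pushforward of the constant sheaf on $(E^+\times_EX_x)/G^+$. The
$G^+$-orbits on $G/B$ cut this stack into strata
\[(E^+\cap E_z)/(G^+\cap G_z),\qquad
z=wx=(z',z'')\in\R^{N'}\times\R^{N''}.\]
Forgetting off-diagonal blocks maps such a stratum to
$E'_{z'}/G'_{z'}\times E''_{z''}/G''_{z''}$. This map is given by a linear
surjection and a surjection of groups whose kernel is a vector group. So
its $!$-pushforward takes the constant sheaf to an even shift of the
constant sheaf. Also, $z'$ and $z''$ are loadings after renumbering. Up to
one overall shift, $\Res Y_x$ is thus an iterated extension of even shifts
of complexes $p_*\K_{X'_{x'}}\boxtimes p_*\K_{X''_{x''}}$. There are no odd
Ext groups between these, since the generators in Theorem \ref{thm:ext}
are even. So the extensions split, proving the claim.

Hence $\Res\gamma M$ is $\gamma$ of a projective module. By adjunction, that
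module is
\[\Ext^*(\Res\gamma M,\,Y'\boxtimes Y'')
=\Ext^*\big(\gamma M,\,\Ind(Y'\boxtimes Y'')\big)=\epsilon M.\]
Adjunction respects Frobenius, so every morphism from $\Res\gamma M$ to
$(Y'\boxtimes Y'')\langle k\rangle$ commutes with Frobenius. In particular,
the isomorphism $\Res\gamma M\to\gamma(\epsilon M)$ does.
\end{proof}

\subsection{The Hall algebra}\label{sec:hall}

Let $K$ be the sum over $\nu$ of the Grothendieck groups of finitely
generated graded projective $W^\vartheta_\nu$-modules. It is a module over
$\Z[t^{\pm1}]$, where $t$ raises degrees by $1$. Its product is induction
and its coproduct is the sum of the restrictions. (As $\K$ is algebraically
closed, every projective over $W'\otimes W''$ is a sum of outer tensor
products.)

The {\bf Hall algebra} $\mathcal H$ is the sum over $\nu$ of the spaces of
$\K$-valued functions on isomorphism classes of representations over $\Fq$.
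For $R',R''$ of dimensions $\nu',\nu''$, its operations are
\begin{align*}
(\phi'\phi'')(R)&=v^{d}\sum_{R'\subset R}\phi'(R')\,\phi''(R/R'),\\
(\Delta\phi)(R',R'')&=\frac{v^{-d}}{|\Ext^1(R'',R')|}
\sum_{\xi\in\Ext^1(R'',R')}\phi(R_\xi),
\end{align*}
where $R_\xi$ is the middle term of $\xi$. This is the twisted bialgebra
of \cite{Sc}, with the order of factors reversed as in \cite{W1}.

For a complex $\cF$ with Frobenius structure, let $\mathcal T_{\cF}$ be the
function giving the alternating trace of Frobenius on stalks. Define
\[\chi\colon K\to\mathcal H,\qquad\chi([M])=\mathcal T_{\gamma(M)}.\]
Make $Y$ a right $W$-module by $*$. Since $*$ is Verdier duality,
$\gamma(M)$ is the dual of $Y\otimes_WM$. So $\chi([M])$ is the trace of
inverse Frobenius on the costalks of $Y\otimes_WM$. For the self-dual
complex $Y_x=Y\otimes_WWe_x$, it is the usual count of loaded flags:
\[\chi([We_x])(f)=v^{\dim X_x-\dim G}\,\#p^{-1}(f)(\Fq).\]

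\begin{proof}[Proof of Theorem \ref{main}(3)]
Apply the trace formula. On trace functions, $\pi_*$ sums over
subrepresentations, so
$\mathcal T_{\Ind(\cF'\boxtimes\cF'')}=\mathcal T_{\cF'}\mathcal T_{\cF''}$.
The functor $\kappa_!$ sums over the fiber of $E^+\to E'\times E''$ and
divides by the order of the kernel of $G^+\to G'\times G''$. That is, it
takes $q^d$ times the average over the fiber. The fiber over $(R',R'')$
surjects linearly onto $\Ext^1(R'',R')$, and $v^dq^d=v^{-d}$. So
$\mathcal T_{\Res\cF}$ is the $(\nu',\nu'')$ component of
$\Delta\mathcal T_{\cF}$. By Proposition \ref{prop:indres}, $\chi$ preserves
the product and the coproduct. It preserves the unit and counit, which on
both sides come from the component $\nu=0$.
\end{proof}

\begin{remark}
Our normalization sends $t$ to $v$, whereas using the stalks of
$Y\otimes_WM$ would send it to $v^{-1}$. The coproduct forces this choice.
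For one vertex and no edges, the $(1,1)$ component of $\Delta([W_1]^2)$ is
$(1+t^{-2})[W_1]\otimes[W_1]$, and the corresponding coefficient in
$\mathcal H$ is $1+q$.
\end{remark}

\end{document}
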